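\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\ob}{\overline{\mathcal{O}}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\cod}{cod}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title{Severi dimensions for rational curves with arbitrary singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the generalized Severi variety of degree-$d$ maps $\PP^1\to\PP^n$, $n\ge3$, whose images have arithmetic genus $g$. Whenever it is nonempty, its codimension has order of magnitude $\min(d,g^{(n-1)/n})$. When $g$ is large and $d$ exceeds a constant multiple of $g^{(n-1)/n}$, we compute the codimension by an exact recursion. We also show that the general curve in every component of maximal dimension has an ordinary multiple point, of the largest multiplicity that $g$ permits. For space curves the codimension is asymptotic to $(3g)^{2/3}$. Finally, we give an asymptotically sharp lower bound, valid for every value semigroup, on the number of conditions imposed by a cusp.
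\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Singular rational curves appear as soon as one tries to count the rational curves on a general hypersurface, as in \cite{JK}, and the first thing one needs to know is how many parameters they depend on. Let $M^n_d$ be the space of nondegenerate maps $\PP^1\to\PP^n$ of degree $d$. The \emph{generalized Severi variety} $M^n_{d,g}\subset M^n_d$ consists of the maps that are birational onto a curve of arithmetic genus $g$. Our aim is to compute its dimension.

\medskip
In the plane, theorems of Zariski \cite{Z} and Harris \cite{H} show that Severi varieties are governed by nodal curves. In $\PP^n$ a node imposes $n-2$ conditions, which suggests the codimension $(n-2)g$. Cotterill, Feital and Martins \cite{CFM} showed that this heuristic fails, and Cotterill, Lima and Martins \cite{CLM} produced unicuspidal counterexamples for every $n\ge3$. Further strata are studied in \cite{CLMR,CKC,CG}. In particular, Cotterill, Kaplan and Costa \cite{CKC} exhibit strata in $\PP^3$ of codimension $O(g^{2/3})$. Such examples bound the codimension of $M^n_{d,g}$ from above. A bound from below must control all singularities at once, and as far as we know even the order of magnitude was unknown.

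\medskip
We show that the role of the nodes passes to a single point of high multiplicity. A point with $m$ smooth branches in general directions imposes $(n-1)m-n$ conditions, and its delta-invariant is
\[
\Delta(m):=\sum_{j\ge0}\max(m-\nu_j,0),\qquad\text{where }\nu_j:=\binom{j+n-1}{n-1}.
\]
Write $g=\Delta(m)+e$ with $e\ge 0$ and $m$ maximal, and set $\rho(m):=\min_j|m-\nu_j|$. For large $d$ the codimension of $M^n_{d,g}$ takes a stable value $c_n(g)$. Our main result is that for all large $g$,
\[
c_n(g)=(n-1)m-n+\min_{0\le i\le e}\big\{i(i+\rho(m))+c_n(e-i)\big\},
\]
and that the general curve in every largest component has an ordinary $m$-fold point. It follows that
\begin{equation}\label{asymp}
c_n(g)\sim\Big(\frac{(ng)^{n-1}}{(n-2)!}\Big)^{1/n}.
\end{equation}
The formula holds as soon as $d$ exceeds a constant multiple of $g^{(n-1)/n}$. This range is optimal up to the constant, and it is much larger than the range $d\ge 2g-2$ considered in \cite{CFM,CLM}.

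For each $n$, the recursion depends on finitely many initial values, which we do not compute. They play no role when $e=0$, nor in the closed formula that we deduce for the locus of curves of genus at least $g$.

\medskip
We also show that a cusp of genus $g$ imposes at least $(1-o(1))nm$ conditions, whatever its value semigroup, and that this is sharp. The method avoids semigroups altogether. We differentiate the equations of a singularity along the family, and then use multiplier ideals to replace them by equations of bounded degree.

\subsection{Conventions}
We work over $\C$, fix $n\ge3$, and set $N:=n-1$. Implied constants depend only on $n$. \emph{General} means outside countably many proper subvarieties. A point is \emph{ordinary} if its branches are smooth and have distinct tangents. Let
\[
k(m):=\Delta(m+1)-\Delta(m)=\min\{j:\nu_j>m\}.
\]
Then $k(m)\le Nm^{1/N}$ and $k(m)\sim(N!\,m)^{1/N}$, so that
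\[
\Delta(m)\sim\kappa\,m^{n/N},\qquad \kappa:=\tfrac Nn(N!)^{1/N}.
\]
Whenever we write $g=\Delta(m)+e$, we understand that $0\le e<k(m)$.

\medskip
Consider a finite set of \emph{branches}, partitioned into \emph{points}. Put $\ob:=\prod\C[[t_i]]$, with one factor per branch, and $A:=\prod\C[[x_1,\dots,x_n]]$, with one factor per point. A tuple $f\in\ob^{\,n}$ without constant terms defines a map $f^*:A\to\ob$, whose image we call $\oo$. We call $f$ a \emph{multigerm} if $\delta(f):=\dim\ob/\oo$ is finite. It is \emph{singular} if each of its points is.

A \emph{divisor} $D$ is a nonnegative integral combination of branches, and $\ob(-D)$ is the corresponding ideal. Set $I_D:=(f^*)^{-1}\ob(-D)$ and
\[
\gamma(D):=\dim\ob/(\oo+\ob(-D))=\deg D-\dim A/I_D.
\]
For a cusp, $\gamma(D)$ counts the gaps below $\deg D$. The components of $f$ generate an ideal $\ob(-D_0)$, and the degree of $D_0$ at a point $P$ is the multiplicity $m_P$. The conductor is $\ob(-D_c)$, and classically $\deg D_c\le2\delta(f)$.

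The \emph{$E$-jet} of $f$ is its class modulo $\ob(-E)$. If $f$ is singular, then its $2D_c$-jet determines $\oo$, because $\ob(-2D_c)$ lies in the square of the radical of $\oo$.

\medskip
A \emph{family} of multigerms is one whose coefficients are regular functions on an irreducible variety $Z$. Its invariants are those of a general member. We write $\cod_E(Z)$ for the codimension of its set of $E$-jets in $(\ob/\ob(-E))^n$. This is nondecreasing in $E$, and superadditive on divisors with disjoint supports. For $C\ge1$, we call $Z$ \emph{$(C,\ell)$-bounded} if $\cod_E(Z)\le C$ whenever $\deg E\le\ell$. This property passes to subsets of the branches. If $\ell\ge2C$, it implies that $n\deg D_0\le C$, since $\cod_E(Z)=n\deg E$ for $E\le D_0$.

We will use the following fact twice. An irreducible subvariety of codimension $\ep$ in a product of varieties dominates a subproduct obtained by omitting at most $\ep$ factors. Indeed, add the factors one at a time, and omit those at which the codimension of the projection increases.

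\subsection{Roadmap}
In Section~\ref{local} we prove Theorem~\ref{localthm}, which bounds the delta-invariant of a family of multigerms by its codimension. In Section~\ref{global} we apply it to rational curves. Theorem~\ref{order} gives the order of magnitude of the codimension of $M^n_{d,g}$ for all $d$ and $g$, and Theorem~\ref{cusps} treats unicuspidal curves. Section~\ref{tangents} estimates the cost of putting the tangent directions of a multiple point in special position. The exact formula is Theorem~\ref{main}, and its closed form for genus at least $g$ is Corollary~\ref{closed}.

\section{Counting conditions imposed by arbitrary singularities}\label{local}

\begin{thm}\label{localthm}
Let $f$ be a general member of a $(C,\ell)$-bounded family $Z$.
\begin{enumerate}
\item[(a)] If $\ell\ge8C$ and every point of $f$ has multiplicity at most $\mu$, then $\delta(f)\le2NC\mu^{1/N}$.
\item[(b)] For every $\eta>0$ there is a constant $K$ such that if $f$ has a single point, $C\ge K$ and $\ell\ge KC$, then $\delta(f)\le(\kappa+\eta)(C/n)^{n/N}$.
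\end{enumerate}
\end{thm}

\begin{rem}
For plane curves, bounds of type (a) appear in \cite{BZ}. Differentiation in parameter directions is a technique familiar from \cite{EKL}, and our use of multiplier ideals is modeled on \cite{ELS}.
\end{rem}

Given a divisor $D$, let $D'\le D$ be the largest divisor such that $I_{D'}$ contains all first partial derivatives of elements of $I_D$. Iterating, we get divisors $D^{(j)}$ such that $I_{D^{(j)}}$ contains all derivatives of order at most $j$ of elements of $I_D$.

\begin{lemma}\label{diff}
If $\ell\ge2C$, then for all $D$ and $j$,
\[
\gamma(D)-\gamma(D^{(j)})\le Cj+\frac{2C}{\ell}\deg(D-D^{(j)}).
\]
\end{lemma}

\begin{proof}
By telescoping we may take $j=1$. Put $E:=D-D'$, and consider the $\oo$-module
\[
Q:=(\oo+\ob(-D'))/(\oo+\ob(-D)),
\]
of dimension $\gamma(D)-\gamma(D')$. For a general $h\in I_D$, the $f^*\partial_lh$ generate $\ob(-D')$ modulo $\ob(-D)$. Hence
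\[
\varphi:\ob^{\,n}\to Q,\qquad v\mapsto\sum_l v_l\,f^*\partial_lh
\]
is an $\oo$-linear surjection, and it kills $\ob(-E)^n$.

Let $T\subset\ob^{\,n}$ be the space of derivatives of $f$ along $Z$. As $f$ is general, the rank of $A\to\ob/\ob(-D)$ is locally constant. So $h$ extends to a family $h_z$ with $f_z^*h_z\in\ob(-D)$. Differentiating gives $f^*\dot h+\sum v_lf^*\partial_lh\in\ob(-D)$ for $v\in T$, and so $\varphi(T)=0$.

Choose $x\in\oo$ generating $\ob(-D_0)$, and let $E_a:=\min(E,aD_0)$. For $a<b$, the map $x^a\varphi$ induces a surjection onto $x^aQ/x^bQ$. It kills $T$, $x^{b-a}\ob^{\,n}$, and every $v$ with $x^av\in\ob(-E)^n$. It therefore kills $T+\ob(-(E_b-E_a))^n$. By generic smoothness, $\dim x^aQ/x^bQ\le C$ whenever $\deg(E_b-E_a)\le\ell$.

Each layer $E_{a+1}-E_a$ has degree at most $\deg D_0\le\ell/2$. So we may collect consecutive layers into at most $1+2\deg E/\ell$ groups of degree at most $\ell$. Each group contributes at most $C$ to $\dim Q$.
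\end{proof}

\begin{proof}[Proof of Theorem~\ref{localthm}]
Write $\delta=\delta(f)$.

(a) At a point $P$, take $x_n$ to be a general linear form. Then $\oo_P/x_n\oo_P$ has length $m_P$, so some nonzero polynomial of degree at most $k(\mu)$ in $x_1,\dots,x_N$ vanishes in it. Thus $\ker f^*$ contains an element of multiplicity at most $k(\mu)$ at each point. It follows that $D_c^{(k(\mu))}=0$. Since $\gamma(D_c)=\delta$, Lemma~\ref{diff} gives $\delta\le Ck(\mu)+\delta/2$.

\medskip
(b) We use the following facts about a proper ideal $I$ of finite colength in $A=\C[[x_1,\dots,x_n]]$, its log canonical threshold, and its multiplier ideals.
\begin{enumerate}
\item[(i)] $\dim A/I\ge n^n/(n!\,\lct(I)^n)$ \cite{dFEM}.
\item[(ii)] The tuples in $(\C[t]/t^a)^n$ on which $I$ vanishes have codimension at least $a\lct(I)$ \cite{M}.
\item[(iii)] $I\subset\JJ(I)\subset\JJ(I^{1/q})^q$ for every positive integer $q$ \cite{DEL}.
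\item[(iv)] If $v$ is a divisorial valuation on $\C\times\C^n$ with log discrepancy $a_v$, then $v(\JJ(I^{1/q}))>v(I)/q-a_v$. This is the definition of $\JJ$, combined with its compatibility with smooth pullback \cite[\S9.5]{L}.
\end{enumerate}
Fix $\eta<1$, suppose that $C$ and $\ell/C$ are large in terms of $\eta$, and put $u:=C^{1/N}$. By (a), $\delta=O(Cu)$. It suffices to prove that $\delta\le\kappa(C/n)^{n/N}+O(\eta Cu)$.

\medskip
\noindent\textbf{Step 1: truncating the conductor.}
Let $\lambda:=\lceil\eta^{-N}u\rceil$ and $D_1:=\min(D_c,\lambda D_0)$. Let $S$ be the set of branches on which $D_c>\lambda D_0$. Its total multiplicity is at most $2\delta/\lambda=O(\eta^NC)$, so (a) gives $\delta(f|_S)=O(\eta Cu)$.

The part of $\ob(-D_1)$ supported off $S$ lies in the conductor. With $x$ as in Lemma~\ref{diff}, it follows that $\oo$ also contains $x^\lambda\oo|_S$, extended by zero. Therefore
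\[
\delta-\gamma(D_1)=\dim\ob(-D_1)/(\oo\cap\ob(-D_1))\le\delta(f|_S)=O(\eta Cu).
\]

\noindent\textbf{Step 2: thickening the curve.}
Choose $D\le D_1$ maximizing $\gamma(D)-\eta\deg D$. Since $\deg D_1\le2\delta$,
\begin{equation}\label{loss}
\delta\le\gamma(D)+O(\eta Cu).
\end{equation}
We may assume that $D\ne0$. Let $j:=\lceil\eta^2u\rceil$ and $D^*:=D^{(j)}$. By maximality and Lemma~\ref{diff},
\[
\eta\deg(D-D^*)\le\gamma(D)-\gamma(D^*)\le Cj+\tfrac\eta2\deg(D-D^*).
\]
Hence $\deg(D-D^*)=O(\eta Cu)$.

Put $L:=\lceil\lambda/j\rceil$. On the $i$th branch, let $m_i$ and $d_i^*$ be the coefficients of $D_0$ and $D^*$. Let $v_i$ be the monomial valuation on $\C\times\C^n$ with weight $1$ on $t_i$ and weight $Lm_i$ on each $x_l-f_l(t_i)$. (We may truncate $f$ to define it.) Its log discrepancy is $1+nLm_i$, and $v_i(h)\le\operatorname{ord}_{t_i}f^*h$ for all $h\in A$.

Now expand $h\in I_D$ in powers of the $x_l-f_l$. The terms of degree at most $j$ have coefficients in $\ob(-D^*)$. The others have weight at least $jLm_i\ge\lambda m_i\ge d_i^*$. Hence $v_i(I_D)\ge d_i^*$.

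\medskip
\noindent\textbf{Step 3: passing to an ideal of bounded colength.}
Let $q:=\lceil\eta u/L\rceil$ and $J:=\JJ(I_D^{1/q})$. Write $f^*J\cdot\ob=\ob(-F)$ and $w:=q\deg F$. By (iv),
\begin{equation}\label{w}
w\ge\deg D^*-q(1+nL)\deg D_0=\deg D-O(\eta Cu).
\end{equation}
If $J=A$, then $w=0$ and we are done by \eqref{loss}. So assume $J\neq A$.

Let $\mm$ be the maximal ideal of $A$. Since $I_D\supset\mm^\lambda$, we have $J\supset\mm^\Lambda$, where $\Lambda:=\lceil\lambda/q\rceil$ is bounded in terms of $\eta$. In particular $\deg F\le\Lambda C\le\ell$. The ideals $J'\supset\mm^\Lambda$ form a variety whose dimension $B$ is also bounded in terms of $\eta$.

For each $J'$, consider the locus of $F$-jets on which it vanishes. The union of those loci that have codimension greater than $C+B$ is constructible, of codimension greater than $C$. As $\cod_F(Z)\le C$, this union does not contain the jet of the general member $f$. But $J$ vanishes on that jet, so (ii) gives
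\[
\lct(J)\deg F\le C+B.
\]
By (iii), $\lct(I_D)\le\lct(J)/q\le(C+B)/w$. Now (i), \eqref{loss} and \eqref{w} give
\[
\delta\le w-\frac1{n!}\Big(\frac{nw}{C+B}\Big)^n+O(\eta Cu).
\]
Finally, for $y>0$ the maximum of $w-(w/y)^n/n!$ over $w\ge0$ is $\kappa y^{n/N}$.
\end{proof}

\section{Counting conditions imposed on rational curves}\label{global}

\begin{thm}\label{order}
If $g\ge1$ and $M^n_{d,g}$ is nonempty, then
\[
\cod(M^n_{d,g},M^n_d)\ge\min\Big\{\frac{d+1}{8(n+3)},\ \Big(\frac{g}{4(n-1)(n+3)}\Big)^{(n-1)/n}\Big\}.
\]
Conversely, this codimension is $O(\min(d,g^{(n-1)/n}))$.
\end{thm}

\begin{thm}\label{cusps}
For every $\eta>0$ there is a constant $K$ with the following property. If $g=\Delta(m)+e\ge K$ and $d\ge Kg^{(n-1)/n}$, then the unicuspidal locus of $M^n_{d,g}$ has codimension at least $(1-\eta)nm$ in $M^n_d$. If $e=0$, it contains a family of codimension $nm-n-1$.
\end{thm}

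Let $V\subset M^n_{d,g}$ be irreducible, of codimension $c$ in $M^n_d$. Pass to a generically finite cover of an open subset of $V$, and choose general affine coordinates. We may then assume that the singular points $P$ and their preimages $p_i$ are regular functions of the map $f$. The series $f(p_i+t_i)-P$ form a family of singular multigerms with $\delta=g$, which we call the \emph{local family} of $V$.

\begin{lemma}\label{transfer}
\begin{enumerate}
\item[(a)] Let $Z$ be the local family of $V$. If $E$ is supported on $r$ branches through $\pi$ points and $\deg E\le d+1$, then $\cod_E(Z)\le c+r+n\pi$.
\item[(b)] Let $Z$ be a family of singular multigerms with $r$ branches and $\pi$ points. Suppose that $E\ge D_0$, that $\deg E\le d-n$, and that every tuple with the same $E$-jet as a general member has $\delta=g$. Then $M^n_{d,g}$ contains a family of codimension $\cod_E(Z)-r-n\pi$ whose curves have these $E$-jets and no further singularities.
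\end{enumerate}
\end{lemma}

\begin{proof}
Consider tuples consisting of polynomials $F_0,\dots,F_n$ of degree at most $d$, distinct points $p_1,\dots,p_r$ with $F_0(p_i)\ne0$, and $\pi$ distinct points $P\in\C^n$. Send each tuple to the $E$-jet of the series $(F_l/F_0)(p_i+t_i)-P_l$. If $\deg E\le d+1$, this map is affine-linear and surjective in $(F_1,\dots,F_n)$ when the other data are fixed. So taking preimages preserves codimension. Since the $p_i$ and $P$ account for $r+n\pi$ parameters, (a) follows.

For (b), take the preimage of the jets of $Z$. We may add to each $F_l$ any polynomial vanishing on $E$, and these form a complete linear series of degree at least $n$. The general map obtained is therefore base-point free and nondegenerate. Away from the $p_i$, each of the conditions $f(p)=f(p')$, $df(p)=0$ and $f(p)=P$ has codimension $n\ge3$, so there are no further singularities. The map determines the $p_i$ and $P$ up to finitely many choices, which gives the codimension.
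\end{proof}

Define $c_n(g)$ as the minimum of $\cod_{2D_c}(Z)-r-n\pi$ over all families of singular multigerms with $\delta=g$. By Lemma~\ref{transfer}, it is the codimension of $M^n_{d,g}$ for every $d\ge4g+n$. Disjoint unions show that $c_n$ is subadditive, and nodes show that $c_n(g)\le(N-1)g$.

\medskip
Next let $f$ have a single point, of multiplicity $\mu$. Choose coordinates so that $x:=f_n$ generates $\ob(-D_0)$, and let $y_l:=f_l/x$. The ring of the strict transform under the blow-up of the origin is $\oo':=\oo[y_1,\dots,y_N]$. It meets the exceptional divisor in the scheme $\Gamma:=\operatorname{Spec}\oo'/x\oo'\subset\PP^N$, of length $\mu$. Let $\ev_j$ denote restriction of forms of degree $j$ to $\Gamma$. Its \emph{defect} is $\min(\nu_j,\mu)-\operatorname{rank}\ev_j$.

\begin{lemma}\label{blowup}
We have $\dim\oo'/\oo\ge\Delta(\mu)$. If $\ev_j$ is injective for $j<k$ and surjective for $j>k$, and $\ev_k$ has defect $i$, then $\dim\oo'/\oo=\Delta(\mu)+i$. Whenever $\ev_j$ is surjective, $f^*\mm^j=x^j\oo'$.
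\end{lemma}

\begin{proof}
The space $\oo'/x^j\oo'$ has dimension $j\mu$, and the image of $\oo$ in it has dimension at most $\nu_0+\dots+\nu_{j-1}$. This proves the first claim. The map $\mm^j/\mm^{j+1}\to x^j\oo'/x^{j+1}\oo'$ is $\ev_j$, so the last claim is Nakayama's lemma. Injectivity below degree $k$ gives $(f^*)^{-1}(x^j\oo')=\mm^j$ for $j\le k$. Thus, under the hypothesis of the second claim, each graded piece of $\oo$ is the image of $\ev_j$, and $\dim\oo'/\oo=\sum_j(\mu-\operatorname{rank}\ev_j)$.
\end{proof}

In particular, an ordinary $m$-fold point with general tangents has $\delta=\Delta(m)$, as is well known. Combining it with singularities of total genus $e$ in Lemma~\ref{transfer}(b), we obtain
\begin{equation}\label{upper}
\cod(M^n_{d,g},M^n_d)\le Nm-n+c_n(e)\qquad\text{if }d\ge2m+4e+n.
\end{equation}
Hence $c_n(g)=O(g^{N/n})$. Since $e=O(m^{1/N})$, it follows that $c_n(e)=O(m^{1/n})$.

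\begin{proof}[Proof of Theorem~\ref{order}]
The upper bound follows from \eqref{upper} and $\dim M^n_d=O(d)$. For the lower bound, let $Z$ be the local family of a component of codimension $c$, and suppose that $8(n+3)c\le d+1$.

We claim that $\deg D_0\le2c$. Otherwise we can choose $E\le D_0$ of degree $2c+1$ or $2c+2$ whose degree at each point is $0$ or at least $2$. Lemma~\ref{transfer}(a) then gives $n\deg E\le c+\deg E+\frac n2\deg E$. So $\deg E\le2c$, a contradiction.

There are thus at most $2c$ branches and $c$ points, and $Z$ is $((n+3)c,d+1)$-bounded. Theorem~\ref{localthm}(a) gives $g\le2N(n+3)c\,(2c)^{1/N}\le 4N(n+3)c^{n/N}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cusps}]
A unicuspidal family of codimension less than $(1-\eta)nm$ has a local family that is $((1-\eta)nm+n+1,\,d+1)$-bounded. For large $K$, Theorem~\ref{localthm}(b) then gives $g<\Delta(m)$, which is false.

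For the second claim, consider all cusps of multiplicity $m$. One of them has $x=t^m$ and $y_l=\exp(\lambda_lt)$, where the $\lambda_l$ are linearly independent over $\mathbb Q$. For this cusp $\oo'=\ob$, and each $\ev_j$ is a Vandermonde matrix, hence of maximal rank. These properties are open and depend only on $f$ modulo $t^{2m}$. Lemmas~\ref{blowup} and~\ref{transfer}(b) now give the required family.
\end{proof}

\begin{coro}
The generic cusp in $\C^3$ with ramification profile $(2a,2a+2,2a+4)$ has genus $(\frac83+o(1))a^{3/2}$.
\end{coro}

\begin{proof}
Its genus is at least $\Delta(2a)$, and its family is $(6a+6,\infty)$-bounded. Apply Theorem~\ref{localthm}(b).
\end{proof}

\begin{rem}
The lower bound is in \cite[\S2]{CKC}, where it is suggested that it is closer to the truth than the quadratic upper bound given there. The corollary shows that the quadratic genus formula in \cite[\S3.2]{CLM} cannot be an equality for large $a$.
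\end{rem}

\section{Counting conditions imposed by special tangent directions}\label{tangents}

\begin{prop}\label{interp}
Fix $B$, and let $\mu$ be large in terms of $B$. Let $\Gamma_0\subset\PP^N$ be a scheme of length $\sigma$. Let $Y$ be an irreducible subvariety of codimension $\ep$ in the space of $(\mu-\sigma)$-tuples of distinct points of $\PP^N\setminus\Gamma_0$, and suppose that $\sigma+\ep\le B\mu^{1/n}$. Put $\Gamma:=\Gamma_0\cup R$ for a general $R\in Y$, and choose $k$ with $|\nu_k-\mu|=\rho(\mu)$.

Then $\ev_j$ is injective for $j<k$ and surjective for $j>k$, and the defect $i$ of $\ev_k$ satisfies $i\le\ep$. If $\ep\le B$, then moreover $i\min(i+\rho(\mu),N)\le\ep$.
\end{prop}

Note that $k$ has order $\mu^{1/N}$, so $\sigma+\ep=o(k)$. We use repeatedly that a scheme of length at most $j+1$ imposes independent conditions on forms of degree $j$. The last assertion of the proposition requires a degeneration in the spirit of the differential Horace method \cite{AH}.

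\begin{lemma}\label{horace}
Fix $v\ge1$. Let $k$ be large in terms of $v$, and let $\Gamma_0$ have length at most $k/2$. Let $G$ be a general set of points such that $W:=H^0(I_{\Gamma_0\cup G}(k))$ has dimension $v$. Then for every subspace $U\subset W$, the differential $U\to T_p^*\PP^N$ has maximal rank at all but fewer than $v^2$ points $p\in G$.
\end{lemma}

\begin{proof}
Fix distinct points $p_1,\dots,p_t$, where $t=v^2$. Call a $v$-dimensional space of forms through them \emph{good} if each of its subspaces has maximal rank at some $p_i$. This is an open condition. By symmetry among the points of $G$, it suffices to find one $G\ni p_1,\dots,p_t$ such that $\Gamma_0\cup G$ imposes independent conditions and $W$ is good.

The space $V_0$ of forms of degree $nt$ through the $p_i$ surjects onto $\bigoplus T^*_{p_i}$. For a fixed $U\subset\C^v$, the linear maps $\C^v\to V_0$ for which $U$ has maximal rank at no $p_i$ have codimension at least $t$. This exceeds the dimension of the Grassmannian, so $V_0$ has a good subspace $W_0$.

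Call a space of forms of degree $j$ \emph{attainable} if it is a limit of spaces $H^0(I_G(j))$, where $G\ni p_1,\dots,p_t$ imposes independent conditions. Thus $V_0$ is attainable. We claim that if $V$ is attainable in degree $j$ and $V'\subset V$ is a hyperplane, then $FV'$ is attainable for every nonzero form $F$ of degree $j+1$.

Attainability is a closed condition, so we may assume that $V=H^0(I_G(j))$, and that $F$ is smooth and misses $G$. Restriction of $H^0(I_G(2j+1))$ to $F$ has kernel $FV$; let $s$ be its rank. General points $q_0,\dots,q_s\in F$ satisfy a single relation $\sum\omega_lH(q_l)=0$ on this system, and every $\omega_l$ is nonzero. No nonzero $h\in V$ vanishes at all the $q_l$, since its multiples of degree $2j+1$ would then vanish on $F$. We may therefore choose $\lambda_l$ so that
\[
V'=\Big\{h\in V:\sum\omega_l\lambda_lh(q_l)=0\Big\}.
\]
Move the points so that $F(q_l(\tau))=\lambda_l\tau+O(\tau^2)$. A family of forms through $G$ and the $q_l(\tau)$ can be written $Fh+\tau H_1+\cdots$, where $\lambda_lh(q_l)+H_1(q_l)=0$. The relation then gives $h\in V'$. So the limit system lies in $FV'$, and it has dimension at least $\dim V-1$. The claim follows.

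Iterating, we find that $F_1W_0$ is attainable in a degree $k_1$ depending only on $v$, for some $F_1$ that vanishes at no $p_i$. This space is good. Hence so is $H^0(I_{G_1}(k_1))$ for some $G_1$ imposing independent conditions, and after a projectivity $G_1$ misses $\Gamma_0$.

For large $k$, the scheme $\Gamma_0\cup G_1$ imposes independent conditions in degree $k$. Take a reduced hypersurface $F\supset\Gamma_0$ of degree $k-k_1$ that misses $G_1$. Add points of $F$ to $G_1$, each imposing a new condition, until all remaining forms vanish on $F$. The resulting system is $F\cdot H^0(I_{G_1}(k_1))$, which is good.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{interp}]
By the choice of $k$, both $\mu-\nu_{k-1}$ and $\nu_{k+1}-\mu$ are at least $k/2$. Omitting at most $\ep$ points of $R$ leaves a general set $G$. Since $|G|\ge\nu_{k-1}$, the map $\ev_j$ is injective for $j<k$.

Let $j$ be $k$ or $k+1$. Let $U:=\ker\ev_j$, of dimension $a$. Let $\Omega$ be the annihilator of the image of $\ev_j$, of dimension $b$, and write $\omega_p$ for the component of $\omega\in\Omega$ at $p\in R$.

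The rank of $\ev_j$ is locally constant on $Y$. So for each $h\in U$ and each tangent vector $(\xi_p)$ to $Y$, some form $\dot h$ vanishes on $\Gamma_0$ and satisfies $\dot h(p)+dh_p(\xi_p)=0$ for all $p\in R$. Applying $\omega$ gives $\sum\omega_pdh_p(\xi_p)=0$. Hence
\begin{equation}\label{conormal}
\dim\operatorname{Span}\{(\omega_p\,dh_p)_{p\in R}:h\in U,\ \omega\in\Omega\}\le\ep.
\end{equation}
A nonzero $\omega$ cannot be supported on a subscheme of length at most $j+1$, so it is nonzero at more than $k/2$ points of $G$. After deleting any $o(k)$ points of $G$, we can therefore find $b$ points onto which $\Omega$ projects isomorphically. By \eqref{conormal},
\begin{equation}\label{rank}
\ep\ge a'b\quad\text{if $U\to T_p^*$ has rank at least $a'$ at all but $o(k)$ points of $G$.}
\end{equation}

Let $W:=H^0(I_{\Gamma_0\cup G}(j))$, in which $U$ has codimension at most $\ep$. For any $t\le k/2n$ points of $G$, the map $W\to\bigoplus T_p^*$ has maximal rank. Indeed, $\Gamma_0$ and the $t$ double points have total length at most $k$, and the other points of $G$ are general.

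Suppose that $b>0$. Take $t=\lfloor k/2n\rfloor$ points of $G$ in the support of a nonzero $\omega$. Then \eqref{conormal} gives $\ep\ge\min(\dim W,Nt)-\ep$, whence $\dim W\le2\ep$. For $j=k+1$ this contradicts $a\ge k/2$. So $\ev_{k+1}$ is surjective, and hence so is $\ev_j$ for all $j>k$.

Finally, let $j=k$ and $i>0$, so that $\{a,b\}=\{i,i+\rho(\mu)\}$. As $\dim W\le2\ep$, the space $W$ injects into $\bigoplus T_p^*$ for any $2\ep$ points of $G$. So \eqref{rank} applies with $a'=1$, and $\ep\ge b\ge i$. If $\ep\le B$, then Lemma~\ref{horace} lets us take $a'=\min(a,N)$. For either value of $a$, we have $b\min(a,N)\ge i\min(i+\rho(\mu),N)$.
\end{proof}

\section{Severi components of maximal dimension}

\begin{thm}\label{main}
For every $n\ge3$ there is a constant $K$ with the following property. If $g=\Delta(m)+e\ge K$ and $d\ge Kg^{(n-1)/n}$, then
\[
\cod(M^n_{d,g},M^n_d)=c_n(g)=(n-1)m-n+\min_{0\le i\le e}\big\{i(i+\rho(m))+c_n(e-i)\big\}.
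\]
The general curve in every component of maximal dimension has an ordinary $m$-fold point. If $e=0$, there is exactly one such component, and its general curve has no other singularity.
\end{thm}

\begin{rem}\label{fewterms}
Since $c_n(e)\le(n-2)i+c_n(e-i)$, the only terms that matter are $i=0$ and those with $i+\rho(m)<n-2$. For space curves the recursion is simply
\[
c_3(g)=2m-3+c_3(g-\Delta(m)).
\]
The hypothesis on $d$ is optimal up to the value of $K$, because an $m$-fold point requires $d>m$.
\end{rem}

\begin{proof}
Denote the right-hand side by $\Phi(m,e)$, which makes sense for every $e\ge0$.

\medskip
\noindent\textbf{Step 1: the upper bound.}
The term $i=0$ is \eqref{upper}. By Remark~\ref{fewterms}, it remains to treat $i>0$ with $i+\rho(m)<N$. Choose $k$ with $|\nu_k-m|=\rho(m)$. The $m$-tuples of distinct points of $\PP^N$ with defect at least $i$ in degree $k$ form a determinantal locus, and it contains the collinear tuples. So it has a component of codimension at most $i(i+\rho(m))$.

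By Proposition~\ref{interp}, a general tuple in this component has defect exactly $i$ in degree $k$, and no defect in other degrees. By Lemma~\ref{blowup}, every ordinary point with these tangents has $\delta=\Delta(m)+i$. Add singularities of total genus $e-i$ realizing $c_n(e-i)$, and apply Lemma~\ref{transfer}(b). This shows that $\cod(M^n_{d,g},M^n_d)\le\Phi(m,e)$.

\medskip
From now on, $Z$ is the local family of a component of maximal dimension. It has $r$ branches and $\pi$ points, and $r_P$ denotes the number of branches at $P$. The codimension $c$ of the component satisfies
\begin{equation}\label{c}
c\le\Phi(m,e)\le Nm-n+c_n(e)=Nm+O(m^{1/n}).
\end{equation}

\noindent\textbf{Step 2: one point carries almost all of the genus.}
Fix a small $\eta>0$, and take $m$ and $d/m$ large in terms of $\eta$. By the proof of Theorem~\ref{order}, $\sum m_P=O(m)$ and $Z$ is $(O(m),d+1)$-bounded. Call $P$ \emph{large} if $m_P\ge\eta^Nm$. The number $p$ of large points is $O(\eta^{-N})$. By Theorem~\ref{localthm}(a), the other points contribute $O(\eta m^{n/N})$ to $g$. In particular $p>0$.

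For each large $P$, let $C_P$ be the maximum of $\cod_E(Z)$ over divisors $E$ at $P$ of degree at most $(d+1)/p$. Then $C_P\ge nm_P\ge nr_P$. Lemma~\ref{transfer}(a) gives
\[
C_P\le c+r_P+n\qquad\text{and}\qquad\sum C_P\le c+\sum r_P+np.
\]
Hence $\sum C_P\le(1+\eta)nm$. By Theorem~\ref{localthm}(b),
\[
\Delta(m)\le g\le(\kappa+\eta)\max_P(C_P/n)^{1/N}\sum_P C_P/n+O(\eta m^{n/N}).
\]
So some point $P$, fixed from now on, has $C_P\ge(1-O(\eta))nm$. Thus
\[
r_P\ge C_P-c-n\ge(1-O(\eta))m.
\]
We also get $c\ge\frac NnC_P-n\ge(1-O(\eta))Nm$. As $\eta$ is arbitrary, this and \eqref{c} prove the asymptotic formula \eqref{asymp}.

\medskip
\noindent\textbf{Step 3: almost all of its branches are general.}
Let $\mu:=m_P$ and $\ep:=c-(N\mu-n)$. Lemma~\ref{blowup} gives $\mu\le m$, and \eqref{c} gives
\begin{equation}\label{eps}
\ep\le N(m-\mu)+O(m^{1/n})=O(\eta m).
\end{equation}
Apply Lemma~\ref{transfer}(a) to the sum of $D_0$ and the smooth branches at $P$. The result is
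\[
(\mu-r_P)+\sum_{Q\ne P}(nm_Q-r_Q-n)+\ep'\le\ep,
\]
where $\ep'$ is the codimension of the set of tuples of tangent vectors of those branches. Here $nm_Q-r_Q-n\ge m_Q/2$, and the singular branches at $P$ have total multiplicity at most $2(\mu-r_P)$.

Discard the singular branches at $P$. Next discard at most $\ep'$ smooth ones, so that the remaining tangent directions are jointly general. Finally, discard those tangent to a branch already discarded. Let $G$ be the set of remaining branches at $P$, and let $S$ be the set of discarded ones, of total multiplicity $s$.

The branches outside $G$, including those at other points, have total multiplicity $O(\ep)$. If $E$ is supported on them and $\deg E\le d+1-\mu$, then Lemma~\ref{transfer}(a) for $E+G$ gives
\[
\cod_E(Z)\le c+r+n\pi-n|G|=O(\ep).
\]
By Theorem~\ref{localthm}(a), the multigerm formed by these branches has $\delta=O(\ep^{n/N})$.

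Put $k':=k(|G|)$. The directions of $G$ impose independent conditions in degree $k'$, so they are cut out by forms of degree $k'+1$. Choose such a form that vanishes on no direction of $S$. By the last part of Lemma~\ref{blowup}, it is the initial form of a series vanishing on the branches of $G$. The intersection of the curves $f|_G$ and $f|_S$ therefore has length at most $(k'+1)s$. Since $\delta(f|_G)=\Delta(|G|)\le\Delta(\mu)-k's$, we obtain
\[
\delta_P\le\delta(f|_G)+\delta(f|_S)+(k'+1)s\le\Delta(\mu)+\delta(f|_S)+s.
\]
Consequently
\[
(m-\mu)k(\mu)\le g-\Delta(\mu)=O(\ep^{n/N}).
\]
With \eqref{eps}, this gives $m-\mu=O(\eta^{1/N}\ep)$. Now fix $\eta$ small enough in terms of $n$, and substitute back into \eqref{eps}. We get the first of the following estimates, and the previous display then gives the second:
\begin{equation}\label{small}
\ep=O(m^{1/n}),\qquad m-\mu=O(1).
\end{equation}

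\noindent\textbf{Step 4: blowing up.}
Let $x$, $y$, $\oo'$ and $\Gamma$ be attached to $P$ as in Lemma~\ref{blowup}. The reduced points of $\Gamma$ are the tangent directions of a set $R\supset G$ of smooth branches. Let $\Gamma_0$ be the rest of $\Gamma$. It has length $\sigma=\mu-|R|\le s$, and is supported at $\pi'$ points, say.

Define a multigerm $f^\flat$ on the branches outside $R$ as follows. It equals $f$ at the points $Q\ne P$, and $(y-y(0),x)$ at the points of $\Gamma_0$. Let $Z^\flat$ be its family, $g^\flat$ its delta-invariant and $D^\flat$ its conductor divisor. By Step 3, $g^\flat=O(m^{1/N})$. Let $H$ be the part of $D_0$ over $\Gamma_0$, so that $\deg H=\sigma$, and put
\[
E^\flat:=2D^\flat+H,\qquad E:=E^\flat+H.
\]

At a smooth point of $f^\flat$, both $x$ and $E^\flat$ have order at least $2$. Such a point therefore contributes at least $n+1$ to $\cod_{E^\flat}(Z^\flat)$. Applying the definition of $c_n$ to the singular points, we get
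\begin{equation}\label{one}
\cod_{E^\flat}(Z^\flat)\ge c_n(g^\flat)+(r-|R|)+n(\pi-1+\pi').
\end{equation}
The $E$-jet of $f$ is determined by the $E^\flat$-jet of $f^\flat$, the $\pi'$ points $y(0)$, and $\sigma$ further coefficients of $x$. Hence
\begin{equation}\label{two}
\cod_E(Z)\ge\cod_{E^\flat}(Z^\flat)+N\sigma-N\pi'.
\end{equation}

Conversely, the $E$-jet of $f$ determines $y$ modulo $\ob(-E^\flat)$. Over $\Gamma_0$ it therefore determines $\oo'$, the ideal $x\oo'\supset\ob(-E^\flat)$, and the class of $y$ modulo that ideal. So $\Gamma_0$ is constant along a general fiber of the $E$-jet map on $Z$. Along a component of this fiber, the directions of $R$ sweep out a subvariety $Y\subset(\PP^N)^R$, of codimension $\ep_1$, say. Lemma~\ref{transfer}(a) for $E+2R$ gives
\begin{equation}\label{three}
c+r+n\pi\ge\cod_E(Z)+n|R|+\ep_1.
\end{equation}
Combining \eqref{one}, \eqref{two} and \eqref{three}, we find
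\begin{equation}\label{total}
c\ge N\mu-n+\pi'+\ep_1+c_n(g^\flat).
\end{equation}
In particular $\ep_1\le\ep$, so by \eqref{small} Proposition~\ref{interp} applies to $Y$. If $i$ is the resulting defect, Lemma~\ref{blowup} gives
\[
g=\Delta(\mu)+i+g^\flat.
\]

\noindent\textbf{Step 5: conclusion.}
We claim that
\[
\ep_1\ge\min\{i(i+\rho(\mu)),\,c_n(i)\}.
\]
Choose $i_0$ such that $c_n(j)\le j$ for all $j\ge i_0$. If $i\ge i_0$, then $\ep_1\ge i\ge c_n(i)$. If $i<i_0$ and $\ep_1\ge Ni_0$, then $\ep_1\ge Ni\ge c_n(i)$. In the remaining case $\ep_1$ is bounded, and the last assertion of Proposition~\ref{interp} gives the claim.

Put $e':=g-\Delta(\mu)=i+g^\flat$. By \eqref{total} and the subadditivity of $c_n$,
\begin{equation}\label{final}
c\ge\Phi(\mu,e')+\pi'.
\end{equation}
By Remark~\ref{fewterms}, $\Phi(\mu,e')\ge N\mu+c_n(e')-O(1)$. So \eqref{c} and \eqref{small} give $c_n(e')\le c_n(e)+O(1)$. If $\mu<m$, then $e'\ge e+k(m-1)\ge2e$, and $e'$ is large. This contradicts \eqref{asymp}.

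Hence $\mu=m$. Comparing \eqref{final} with \eqref{c}, we get $c=\Phi(m,e)$ and $\pi'=0$. The latter says that $P$ is ordinary. If $e=0$, then $P$ accounts for the whole genus. Moreover, the maps with an ordinary $m$-fold point form an irreducible locus of codimension $Nm-n$, by the construction in Lemma~\ref{transfer}. This gives uniqueness.
\end{proof}

\begin{coro}\label{closed}
After enlarging $K$ in Theorem~\ref{main}, the locus $\bigcup_{g'\ge g}M^n_{d,g'}$ has codimension
\[
(n-1)m-n+\min\{\,n-1,\ (n-2)e,\ e(e+\rho(m))\,\}
\]
in $M^n_d$. For $n=3$ this is $2m-3+\min(2,e)$.
\end{coro}

\begin{proof}
By Theorem~\ref{order}, only values $g'=O(g)$ can attain the minimum, and Theorem~\ref{main} applies to these. Among $g'\ge\Delta(m+1)$, the least codimension is $N(m+1)-n$.

In the definition of $c_n$, a singular point $Q$ contributes at least $nm_Q-r_Q-n\ge N-1$. It contributes at least $N$ unless it is a node, since a tangency of two smooth branches costs further conditions. So $c_n(1)=N-1$, and $c_n(j)\ge N$ for $j\ge2$. For every $e'\ge0$, it follows that
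\[
\min\{N(m+1)-n,\ \Phi(m,e')\}=Nm-n+\min\{N,\ (N-1)e',\ e'(e'+\rho(m))\}.
\]
The right-hand side is nondecreasing in $e'$, so its minimum over $e'\ge e$ occurs at $e'=e$.
\end{proof}

\begin{rem}
The source curve enters only in Lemma~\ref{transfer}, through the fact that $\oo_{\PP^1}(d)$ separates subschemes of length $d+1$. A line bundle of degree $d$ on a smooth curve of genus $q$ separates subschemes of length $d-2q+1$. Theorems~\ref{order}, \ref{cusps} and~\ref{main} therefore hold for maps to $\PP^n$ given by sections of any fixed line bundle of degree $d\ge 2q+n$ on any fixed smooth curve. One reads $d-2q$ for $d$, and the total delta-invariant for $g$. An extension of this kind is anticipated, for general curves, in the closing remark of \cite{CLM}.
\end{rem}

\end{document}
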